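\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\qq}{\mathbf q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\title{Magnetic ground states and the isometry class of a generic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Colbois, Provenzano and Savo attached to a metric on a closed surface a countable family of magnetic ground state energies, its \emph{ground state spectrum}. They proved that it determines the area and the conformal class, and asked whether it determines the metric. We answer this question for generic metrics in every genus $g\geq 2$: any smooth metric with the same ground state spectrum as a generic metric $h$ is isometric to $h$. Besides finitely many limits, only one of the sequences in the ground state spectrum is needed. The main step is to show that, generically, the ground state energy along a single line of potentials determines all the higher eigenvalues along that line.

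\section{Introduction}

We ask how much of a Riemannian metric can be read from the lowest eigenvalue of magnetic Laplacians with zero magnetic field. This section fixes the notation and recalls the problem. The results are stated in Section \ref{sec:results}.

Let $\Sigma$ be the closed oriented surface of genus $g$, and let $h$ be a smooth metric on it, with area $|h|$ and non-negative Laplacian $\Delta$. For a closed real $1$-form $A$, the \emph{magnetic Laplacian} $\Delta_A=(d-iA)^*(d-iA)$ has eigenvalues
$$
0\le\lambda_1(h,A)\le\lambda_2(h,A)\le\dots,
$$
the first of which is the \emph{ground state energy}. They depend only on the class of $A$ modulo $2\pi H^1(\Sigma,\Z)$, and they are even in $A$.

Let $\alpha_1,\dots,\alpha_{2g}$ be closed forms dual to a canonical homology basis. Following \cite{CPS}, the \emph{ground state spectrum} of $h$ is the family
$$
\mu_{jk,n}(h)=\lambda_1\Big(h,\frac1n(\alpha_j+\alpha_k)\Big),\qquad 1\le j\le k\le 2g,\quad n\in\mathbb N .
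$$
The main theorem of \cite{CPS}, in the form given by its proof, is the following.

\begin{thm}[Colbois, Provenzano, Savo]\label{cps}
The limits $\lim_n n^2\mu_{jk,n}(h)$ determine $|h|$ and the Gram matrix in $L^2$ of the harmonic representatives of $\alpha_1,\dots,\alpha_{2g}$. Hence they determine the conformal class of $h$, up to diffeomorphism.
\end{thm}

The same paper leaves open the following question.

\smallskip
$\bullet$\quad\emph{Does the ground state spectrum determine the metric up to isometry?}

\subsection{Preliminary comments}

The ground state spectrum sees the function $A\mapsto\lambda_1(h,A)$ only along finitely many rational lines of a $2g$-dimensional space. Theorem \ref{cps} uses the Hessian of this function at the origin, which those lines determine by polarization. It gives isometry among hyperbolic metrics; see also \cite[Section 5.3]{Ra}. Within a conformal class, however, the Hessian sees only the area, and the lines do not determine the higher derivatives by polarization.

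Along one line, the eigenvalues are the band functions of an infinite cyclic cover. That one band determines the others is a form of irreducibility of the Bloch variety, see \cite{Ku}. For Schr\"odinger operators periodic under a full lattice of $\R^d$, irreducibility is classical when $d=1$. It is due to Kn\"orrer and Trubowitz \cite{KT} when $d=2$, and to Liu \cite{Liu} in general. As in those papers, we look at large imaginary fluxes. But here there is only one flux, and no explicitly solvable operator of which $\Delta$ is a bounded perturbation. We use instead exponential solutions whose holomorphic phase has critical points, an idea from the work of Bukhgeim \cite{Bu} and Guillarmou and Tzou \cite{GT} on the Calder\'on problem.

The model for a generic uniqueness statement is Wolpert's theorem \cite{Wo} on the spectrum of hyperbolic surfaces. To work with all smooth metrics we rely on the compactness method of Osgood, Phillips and Sarnak \cite{OPS}.

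\section{The results of the paper}\label{sec:results}

From now on $g\ge2$, and $\cM$ is the space of smooth metrics on $\Sigma$ with the $C^\infty$ topology. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

\subsection{Main result: the ground state spectrum determines a generic metric}

\begin{thm}\label{main}
For generic $h\in\cM$, every $h'\in\cM$ with the same ground state spectrum as $h$ is isometric to $h$. In fact it is enough that
\begin{enumerate}
\item[i)] $\lim_n n^2\mu_{jk,n}(h')=\lim_n n^2\mu_{jk,n}(h)$ for all $j\le k$, and
\item[ii)] $\mu_{11,n}(h')=\mu_{11,n}(h)$ for infinitely many $n$.
\end{enumerate}
\end{thm}

No genericity, closeness or curvature assumption is made on $h'$. We do not know whether the conclusion holds for every $h$, and our method does not cover genus one.

\subsection{One line of potentials}

Fix a closed form $\alpha$, not exact, with periods in $2\pi\Z$. Theorem \ref{main} follows from two statements about the line $\R\alpha$. The first passes from ground states to all states.

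\begin{thm}\label{bands}
For generic $h\in\cM$ the following holds. If $h'\in\cM$ has the same area as $h$, and $\lambda_1(h',t\alpha)=\lambda_1(h,t\alpha)$ along a sequence of non-zero numbers $t\to0$, then
\begin{equation}\label{iso}
\lambda_j(h',t\alpha)=\lambda_j(h,t\alpha)\qquad\text{for all $j\ge1$ and all $t\in\R$}.
\end{equation}
In particular, $h$ and $h'$ have the same Laplace spectrum.
\end{thm}

The second recovers the conformal factor.

\begin{thm}\label{factor}
For generic $h\in\cM$, every metric $h'=e^{2w}h$ which satisfies \eqref{iso} is isometric to $h$.
\end{thm}

The paper is organized as follows. Section \ref{sec:curve} introduces the spectral curve of the line $\R\alpha$, and Section \ref{sec:limit} computes its limit for large imaginary flux. Theorems \ref{bands}, \ref{factor} and \ref{main} are proved in Sections \ref{sec:bands}, \ref{sec:factor} and \ref{sec:main}.

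\section{The spectral curve}\label{sec:curve}

\subsection{Rational conformal classes}

Given a conformal class, we take $\alpha$ harmonic. It is then the real part of a holomorphic form $\omega=dz$, where $z=x+iy$ is multivalued. Let $Z$ be the zero set of $\omega$. We call the class \emph{rational} if the $2g-2$ zeros are simple and the integrals of $\omega$ over all paths with endpoints in $Z$ lie in $2\pi\mathbb Q[i]$.

\begin{lemma}\label{rational}
Metrics with rational conformal class are dense in $\cM$.
\end{lemma}

\begin{proof}
Near a multiple zero write $z=\zeta^m$, and add $\epsilon\chi\zeta$ to $z$, where $\chi$ is a cut-off function. The zeros become simple and the cohomology class is unchanged. Then add a small closed complex form, vanishing near the zeros and with imaginary periods over loops, so that all the integrals become rational. The resulting form has real part cohomologous to $\alpha$, and it is holomorphic for a smooth conformal structure close to the given one.
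\end{proof}

In a rational class we always replace $\alpha$ by an integer multiple, so that $x$ and $y$ are well defined modulo $2\pi$ and vanish on $Z$. This does not change the line $\R\alpha$. Near each $p\in Z$ we fix a holomorphic coordinate $\zeta$ with $z=\zeta^2/2$.

\subsection{The determinant}

For $s\in\C$ set
$$
H_s=e^{-sx}\Delta e^{sx}=\Delta-2s\langle\alpha,d\,\cdot\,\rangle-s^2|\alpha|^2 .
$$
Then $H_{-it}=\Delta_{t\alpha}$, the transpose of $H_s$ is $H_{-s}$, and $H_{s+i}$ is conjugate to $H_s$.

\begin{lemma}\label{det}
There is an entire function $D(s,\lambda)$, even and $i$-periodic in $s$, such that the zeros of $D(s,\cdot)$ are the eigenvalues of $H_s$ with their algebraic multiplicities. It is determined by the numbers $\lambda_j(h,t\alpha)$, and
\begin{equation}\label{growth}
\log|D(s,\lambda)|\le\frac{|h|}{4\pi}\re\lambda\,\log R+CR,\qquad R=2+|\lambda|+(\re s)^2 .
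\end{equation}
\end{lemma}

\begin{proof}
Let $D(0,\lambda)$ be the zeta-regularized determinant of $\Delta-\lambda$, and put $c=|h|/4\pi$. The heat expansion gives, as $E\to+\infty$,
\begin{equation}\label{neg}
\log D(0,-E)=-cE\log E+O(E),\qquad \partial_\lambda\log D(0,-E)=c\log E+O(1).
\end{equation}
Let $\theta_s(T)=\tr e^{-TH_s}$. This trace is a sum over the deck transformations of the cyclic cover defined by $x$, and only non-trivial ones contribute to $\theta_s-\theta_0$. The Gaussian bound for the heat kernel \cite{LY} therefore gives
$$
|\theta_s(T)-\theta_0(T)|\le C\exp\big(-1/(CT)+CT(1+(\re s)^2)\big).
$$
For $-\re\lambda\ge 2C(1+(\re s)^2)$ define
$$
D(s,\lambda)=D(0,\lambda)\exp\Big(-\int_0^\infty e^{\lambda T}(\theta_s(T)-\theta_0(T))\frac{dT}T\Big).
$$
In this range \eqref{neg} holds for $D(s,\cdot)$ as well, and $\partial_\lambda^2\log D=-\tr(H_s-\lambda)^{-2}$. Hence
$$
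D(s,\lambda)=D(s,-E)\,e^{(\lambda+E)\partial_\lambda\log D(s,-E)}\,{\det}_2\big(1-(\lambda+E)(H_s+E)^{-1}\big),
$$
which provides the entire extension and identifies its zeros. For \eqref{growth} we may assume $|\im s|\le1$ and take $E=C_0R$ with $C_0$ large. The squared Hilbert--Schmidt norm of $(H_s+E)^{-1}$ is then $O(1/E)$, so the last factor is at most $e^{CR}$, and \eqref{neg} applies to the other two.
\end{proof}

The \emph{spectral curve} is $\cS(h)=\{D=0\}\subset(\C/i\Z)\times\C$. We will use the Lyapunov--Schmidt reduction in the following form. Suppose that at some point $\ker(H_s-\lambda)$ has a basis $U_1,\dots,U_n$, and $\ker(H_{-s}-\lambda)$ has a basis $V_1,\dots,V_n$. Near this point $D$ is, up to a non-vanishing factor, the determinant of a holomorphic $n\times n$ matrix. The matrix vanishes at the point, and its first derivatives there are
\begin{equation}\label{LS}
\int_\Sigma V_b\,\partial(H_s-\lambda)\,U_a\,dv ,
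\end{equation}
where $\partial$ is the derivative in any parameter.

\subsection{Components of finite degree}

We say that $\cS(h)$ is \emph{nonsingular} if $dD\ne0$ at all its points with $\lambda\ne0$. The next lemma is a transversality argument in the style of \cite{Uh}.

\begin{lemma}\label{smooth}
In each conformal class, $\cS(h)$ is nonsingular for generic $h$.
\end{lemma}

\begin{proof}
On a compact subset $K$ of $\{\lambda\neq0\}$ the condition is open, so we prove density. Write $h=\rho h_*$. The operator $\rho(H_s-\lambda)$ is affine in $\rho$, and by \eqref{LS} a variation $\dot\rho$ contributes $-\lambda\int\dot\rho\,U_aV_b\,dv_*$.

By unique continuation, $U_1V_1\not\equiv0$. If $n\ge2$, the products $U_aV_b$ with $a,b\le2$ span at least three dimensions. Otherwise $V_2/V_1$ would be a non-constant affine function of $U_2/U_1$, the latter would satisfy a quadratic equation, and $U_1,U_2$ would be proportional.

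By compactness, one $N$-dimensional space of real variations achieves these ranks at all points of $K$ and for all nearby parameters. Complexify it. Near $K\times\{0\}\subset\C^2\times\C^N$, the locus $n\ge2$ is covered by countably many submanifolds of codimension $3$, and the locus $n=1$ is a smooth hypersurface. A bad parameter is either in the projection of the first locus to $\C^N$, or a critical value of the projection of the second. So the bad parameters lie in countably many local complex hypersurfaces, which meet $\R^N$ in a null set.
\end{proof}

\begin{lemma}\label{nofinite}
If $\cS(h)$ is nonsingular, no irreducible component of it is proper over the $\lambda$-plane.
\end{lemma}

\begin{proof}
Suppose that such a component has sheets $s_1(\lambda),\dots,s_d(\lambda)$. The function $\sigma(\lambda)=\sum|\re s_j(\lambda)|$ is subharmonic. It is harmonic outside $[0,\infty)$, because $H_s$ is self-adjoint and non-negative when $\re s=0$. Thus $\sigma(\xi^2)$ is non-negative and harmonic in the upper and lower half-planes. By the Poisson representation, its mean over the disc of radius $R$ is $O(R)$. Subharmonicity gives $\sigma(\lambda)=O(1+|\lambda|^{1/2})$.

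Put $P=\prod_j(e^{2\pi s}-e^{2\pi s_j(\lambda)})$, and consider the entire functions
$$
Q(\lambda)=\prod_j\partial_sD(s_j(\lambda),\lambda),\qquad Q_0(\lambda)=\prod_j\partial_sP(s_j(\lambda),\lambda).
$$
The function $Q_0$ is non-zero and has order at most $1/2$. By \eqref{growth} and Cauchy's estimate, $Q$ has order at most $1$, and $|Q(-E)|\le e^{-cE\log E}$ for some $c>0$ and large $E$. By nonsingularity, $Q/Q_0=\prod_j(D/P)(s_j,\lambda)$ is entire and can vanish only at $0$. Hadamard's theorem gives $Q/Q_0=\lambda^me^{a\lambda+b}$. So $Q_0$ decays faster than every exponential along the negative axis. This is impossible for a non-zero entire function of exponential type.
\end{proof}

\section{The limit of large imaginary flux}\label{sec:limit}

In this section the conformal class is rational. We study $\cS(h)$ in the coordinates
\begin{equation}\label{scale}
s=k+\tau,\qquad\lambda=-4k\mu,\qquad k\in\mathbb N,\quad k\to\infty .
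\end{equation}

\subsection{The limit problem}

Let $\cP$ be the space of triples $(a^+,a^-,\beta)$, where $a^+$ is an antiholomorphic form, $a^-$ is a holomorphic form, $\beta\in\C^Z$, and
\begin{equation}\label{constraint}
\int_\Sigma a^+\wedge\omega=\int_\Sigma\bar\omega\wedge a^- .
\end{equation}
It has dimension $4g-3$. For a $(1,0)$-form $F^+$ and a $(0,1)$-form $F^-$, consider the system
\begin{equation}\label{system}
\begin{gathered}
\bar\partial F^++a^+\wedge F^+=0,\qquad\partial F^-+a^-\wedge F^-=0,\\
F^+(p)=e^{\beta_p}F^-(p)\quad\text{for all }p\in Z .
\end{gathered}
\end{equation}
Here $F^+(p)$ and $F^-(p)$ are the coefficients of $d\zeta$ and $d\bar\zeta$. By Riemann--Roch the system has index $2(g-1)-(2g-2)=0$. So the set $\cT\subset\cP$ where it has a non-zero solution is locally the zero set of a holomorphic determinant. These local equations can be patched to an entire function $\Theta$ on $\cP$.

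Put $\ee=(\bar\omega/2,\omega/2,0)$ and $\Lambda=\Z[i]$. Multiplying $F^\pm$ by $e^{\pm iy}$, or both by $e^{ix}$, shows that $\cT$ is invariant under $\Lambda\ee$. A point of $\cT$ is called \emph{simple} if the derivative of $\Theta$ along $\ee$ does not vanish there. At a simple point the solution is unique up to a factor.

\begin{lemma}\label{double}
At $0\in\cP$ the solutions of \eqref{system} are spanned by $(\omega,0)$ and $(0,\bar\omega)$. The function $\Theta(\tau\ee)$ vanishes at $\tau=0$ to order exactly two.
\end{lemma}

\begin{proof}
The meromorphic form $F^+\overline{F^-}/\omega$ has residues $|F^+(p)|^2$, whose sum is zero. So $F^\pm$ vanish on $Z$, which gives the first claim. The cokernel is then given by the integrals over $\Sigma$ of the two differential equations. The $\tau$-derivative of the reduced matrix is diagonal, with entries $\pm\frac12\int\bar\omega\wedge\omega\ne0$.
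\end{proof}

Call a rational class \emph{good} if there are $\kappa>0$ and $\tau_0\in\C$ such that $e^{\kappa z-\tau_0x}$ is single-valued and $\tau_0\ee$ is a simple point of $\cT$. The solution at this point is $(e^{\kappa z-\tau_0x}\omega,0)$.

\begin{lemma}\label{good}
Metrics with good conformal class are dense in $\cM$.
\end{lemma}

\begin{proof}
Start from a rational class. Let $\tilde\alpha$ be a closed real form vanishing near $Z$, with the same integrals as $\alpha$ over paths with endpoints in $Z$. For small rational $\epsilon\ne0$, the form $dz_\epsilon=\omega+i\epsilon\tilde\alpha$ defines a nearby rational class.

The problem \eqref{system} makes sense before $\alpha$ is rescaled, and it depends continuously on $\epsilon$. By Lemma \ref{double} and periodicity, $\Theta(\tau\ee)$ has exactly two zeros near $\tau=1$. Since $e^{z_\epsilon-(1+i\epsilon)x}$ and its conjugate are single-valued, these zeros are $1\pm i\epsilon$. They are distinct, hence simple. Replacing $\alpha$ by $N\alpha$ gives $\kappa=1/N$ and $\tau_0=(1+i\epsilon)/N$.
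\end{proof}

We now attach a vector of $\cP$ to the metric. In a holomorphic coordinate write $h=\rho|d\zeta|^2$ and $z'=dz/d\zeta$. Then $\rho\,d\bar\zeta/z'$ is a globally defined $(0,1)$-form, and we decompose it as
$$
\rho\,d\bar\zeta/z'=\bar\partial\phi+\bar\eta,\qquad\text{with $\eta$ holomorphic}.
$$
The function $\phi$ is smooth outside $Z$, and $\phi-\rho(p)\bar\zeta/\zeta$ is continuous at each $p\in Z$. Let $\phi_p$ be the limit of $\phi$ at $p$ along the real $\zeta$-axis, and set
$$
\vv(h)=-\big(\bar\eta,\ \eta,\ (2i\im\phi_p)_{p\in Z}\big).
$$
For every holomorphic form $\sigma$ we have $\int\bar\eta\wedge\sigma=2i\int(\sigma/\omega)\,dv_h$. So \eqref{constraint} holds, and $\vv(h)$ lies in the real form
$$
\cP_\R=\{(a^+,a^-,\beta)\in\cP:\ a^+=\overline{a^-},\ \beta\in i\R^Z\}.
$$
We are free to add a constant to $\phi$. This adds a constant to $\beta$, and leaves $\cT$ invariant.

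\begin{lemma}\label{onto}
Modulo constants in $\beta$, the continuous linear map $\rho\mapsto\vv$ is onto $\cP_\R$, hence open.
\end{lemma}

\begin{proof}
We have $\re(\sigma/\omega)\equiv0$ only for $\sigma\in i\R\omega$. By duality, $\eta$ takes all the values allowed by \eqref{constraint}. Next, add $\psi_{\zeta\bar\zeta}$ to $\rho$, where $\psi$ is real and equals $b_py$ near each $p$. This adds $\psi_\zeta/z'$ to $\phi$, so it fixes $\eta$ and changes $\phi_p$ by $b_p/2i$.
\end{proof}

\subsection{Convergence to the limit problem}

For $U\in\ker(H_{k+\tau}+4k\mu)$ put $u=e^{(k+\tau)x}U$, and define two single-valued forms:
$$
f^+=e^{-kz-\tau x}\,\partial u,\qquad f^-=e^{-k\bar z-\tau x}\,\bar\partial u .
$$

\begin{prop}\label{limit}
Let $(\tau_k,\mu_k)\to(\tau,\mu)$ along a sequence of integers $k\to\infty$. Let $U_k\in\ker(H_{k+\tau_k}+4k\mu_k)$ be normalized by $\|f^+_k\|_\infty+\|f^-_k\|_\infty=1$. Then a subsequence of $(f_k^+,f_k^-)$ converges on $\Sigma\setminus Z$ to $(e^{\mu\phi}F^+,e^{\mu\bar\phi}F^-)$, where $(F^+,F^-)$ is a non-zero solution of \eqref{system} at the point $\tau\ee+\mu\vv(h)$. In particular, this point lies in $\cT$.
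\end{prop}

\begin{proof}
We drop the index $k$, and identify forms with their coefficients in a fixed finite atlas. Let $r$ be the distance to $Z$, with $r=|\zeta|$ near $Z$, so that $|z'|\asymp r$. The eigenvalue equation is $u_{\zeta\bar\zeta}=k\mu\rho u$. With $\mathcal L=\partial_{\bar\zeta}+\frac\tau2\bar z'$ we get
\begin{equation}\label{eqs}
\mathcal Lf^+=k\mu\rho\,e^{-iky}U,\qquad\mathcal L(e^{-iky}U)=e^{-2iky}f^- .
\end{equation}
Each statement about $f^+$ below has a mirror version for $f^-$.

\medskip
{\bf Step 1: estimates for $U$.} Let $q_\sigma$ be the point reached from $q$ by decreasing $x$ by $\sigma$ and keeping $y$ constant. For almost every $q$ this path avoids $Z$. Integrating $du$ along it gives
$$
U(q)=\int_0^\infty e^{-(k+\tau)\sigma}\,\Phi(q_\sigma)\,d\sigma,\qquad\Phi=\frac{e^{iky}f^+}{z'}+\frac{e^{-iky}f^-}{\bar z'} .
$$
The path is a straight line for the flat metric $|\omega|^2$, and the flat distance to $Z$ is comparable to $r^2$. Since $|\Phi|\le C/r$, we obtain
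\begin{equation}\label{Ubound}
|U|\le C/(kr+\sqrt k).
\end{equation}
By \eqref{eqs}, $|\mathcal Lf^+|\le C/r$. So $f^\pm$ are uniformly $\frac12$-H\"older after rescaling discs of radius $r/2$ to unit size. Hence $|\Phi(q_\sigma)-\Phi(q)|\le Cr^{-2}\sigma^{1/2}$ for $\sigma\le cr^2$. The remaining part of the integral is $O(k^{-1/2}e^{-c'kr^2})$. Therefore
\begin{equation}\label{Uapprox}
kU=\Phi+O(k^{-1/2}r^{-2})\qquad\text{for }\sqrt k\,r\ge1 .
\end{equation}

\medskip
{\bf Step 2: away from the zeros.} Let $\chi$ be a cut-off function of $\sqrt k\,r$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$$
\tilde f=f^+-\mu\chi\rho\,e^{-iky}U/\bar z' .
$$
By \eqref{Ubound}, $\tilde f$ is bounded and $\tilde f-f^+=O(1/(kr^2))$. By the second identity in \eqref{eqs}, the correction cancels the oscillating term of $\Phi$ in $\mathcal L f^+$. So \eqref{Ubound} and \eqref{Uapprox} give
$$
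\mathcal L\tilde f-\mu\rho\tilde f/z'=O\big(r^{-1}(1+\sqrt k\,r)^{-1}\big).
$$
Thus the bounded form $e^{-\mu\phi}\tilde f$ solves the first equation of \eqref{system}, with $a^+=\frac\tau2\bar\omega-\mu\bar\eta$, up to an error of this size.

The Cauchy transform of such an error tends to $0$ in $L^1$, and by scaling it is $O((\sqrt k\,r)^{-1/2})$ for $\sqrt k\,r\ge1$. In each chart, multiply by an integrating factor and subtract the Cauchy transform. What remains is holomorphic and bounded in $L^1$. So along a subsequence there are solutions $F^\pm$ of the two differential equations in \eqref{system} such that, uniformly for $\sqrt k\,r\ge1$,
\begin{equation}\label{neck}
(f^+,f^-)=(e^{\mu\phi}F^+,e^{\mu\bar\phi}F^-)+o(1)+O\big((\sqrt k\,r)^{-1/2}\big).
\end{equation}

\medskip
{\bf Step 3: matching at a zero $p$.} Put $\xi=\xi_1+i\xi_2=\sqrt k\,\zeta$, and use the branch of $u$ with $z(p)=0$. By \eqref{Ubound} and elliptic estimates, a subsequence of $\sqrt k\,u(\xi/\sqrt k)$ converges in $C^1_{\rm loc}(\C)$ to a function $W$ with
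$$
W_{\xi\bar\xi}=\mu\rho(p)W,\qquad|W|+|dW|\le Ce^{(\xi_1^2-\xi_2^2)/2}.
$$
The rescaled $f^+$ and $f^-$ converge to $e^{-\xi^2/2}W_\xi$ and $e^{-\bar\xi^2/2}W_{\bar\xi}$.

Let $V$ be $\partial_1W$ or $\partial_2W$, and let $\hat V(\xi_1,t)$ be its Fourier transform in $\xi_2$. It is entire in $t$ and bounded by $Ce^{(\xi_1^2+(\im t)^2)/2}$. With $\nu^2=t^2+4\mu\rho(p)$, the equation gives
$$
\hat V(\xi_1,t)+\hat V(-\xi_1,t)=2\hat V(0,t)\cosh\nu\xi_1 .
$$
Take $\xi_1=|\re\nu|$ if this is at least $1$, and $\xi_1=0$ otherwise. Since $(\re\nu)^2=(\re t)^2+O(1)$, we find that $e^{t^2/2}\hat V(0,t)$ is bounded, hence constant. For $V=\partial_2W$ the constant is zero, as we see at $t=0$. Therefore
$$
\hat W(\xi_1,t)=c\,e^{-t^2/2}\,\frac{\sinh\nu\xi_1}{\nu}.
$$
So $W$ is even in $\xi_2$, and $W_\xi=W_{\bar\xi}$ on the real axis. Letting $\xi\to+\infty$ in the limit of \eqref{neck}, we get $e^{\mu\phi_p}F^+(p)=e^{\mu\bar\phi_p}F^-(p)$. This is the matching condition in \eqref{system}.

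\medskip
{\bf Step 4: the limit is not zero.} Suppose $F^\pm=0$. Then \eqref{neck} gives $|\partial_1\hat W(\xi_1,t)|\le C\xi_1^{-1/2}e^{\xi_1^2/2}$ for real $t$ and $\xi_1\ge1$. At $t=\xi_1\to\infty$ the left side is comparable to $|c|e^{\xi_1^2/2}$, so $c=0$. Thus $f^\pm\to0$ uniformly on $\{\sqrt k\,r\le R\}$ for every $R$. By \eqref{neck}, $f^\pm\to0$ uniformly on $\Sigma$, which contradicts the normalization.
\end{proof}

\subsection{Explicit points of the spectral curve}

\begin{lemma}\label{explicit}
For all large integers $k$, depending only on the conformal class:
\begin{enumerate}
\item[i)] $\ker H_k$ is spanned by $e^{iky}$ and $e^{-iky}$;
\item[ii)] if the class is good, $k+\tau_0$ is a simple zero of $D(\cdot,0)$, and it is the only zero within a distance independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Both functions are in the kernel, because $e^{kz}$ and $e^{k\bar z}$ are harmonic. If the kernel were larger for infinitely many $k$, we could choose $U_k\neq0$ with $\int f_k^+\wedge\bar\omega=\int f_k^-\wedge\omega=0$. Proposition \ref{limit} would then contradict Lemma \ref{double}.

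ii) The function $U=e^{(k+\kappa)z-(k+\tau_0)x}$ is in $\ker H_{k+\tau_0}$. Let $U_k\in\ker H_{k+\tau_k}$ be normalized, with $\tau_k$ in a small disc around $\tau_0$. By Proposition \ref{limit}, $\tau_k\to\tau_0$, and along subsequences $\sigma_k=e^{\tau_0x-\kappa z}f_k^+$ tends to a non-zero multiple of $\omega$. So $\int\bar\omega\wedge\sigma_k\ne0$ for large $k$. This forces the kernel to be one-dimensional. Integrating the equation
$$
\bar\partial\sigma_k+\tfrac12(\tau_k-\tau_0)\,\bar\omega\wedge\sigma_k=0
$$
over $\Sigma$ shows that $\tau_k=\tau_0$. Finally, \eqref{LS} with $V=1/U$ gives the $s$-derivative $-2(k+\kappa)\|\alpha\|^2\ne0$.
\end{proof}

\section{Proof of Theorem \ref{bands}: irreducibility}\label{sec:bands}

We fix a good conformal class. We prove in turn the irreducibility of $\cT$, of its generic plane sections, and of $\cS(h)$.

\subsection{The limit hypersurface}

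\begin{lemma}\label{Tirr}
The hypersurface $\cT$ is irreducible.
\end{lemma}

\begin{proof}
Each of $a^+$ and $a^-$ defines a line bundle of degree zero. Discard the points where one of them is trivial; they have codimension $g\ge2$ in $\cP$. Over the remaining connected set of pairs $(a^+,a^-)$, the solutions of the two differential equations form a vector bundle $\mathcal V$ of rank $2g-2$. A non-zero $F^+$ cannot vanish on all of $Z$, since $F^+/\omega$ would trivialize the line bundle, and the same holds for $F^-$. So in a non-zero solution of \eqref{system} both $F^\pm$ are non-zero, and they vanish on the same subset $I\subsetneq Z$.

We count parameters for fixed $I$. By Abel's theorem, the divisor of $F^\pm$ determines $(a^\pm,F^\pm)$ up to a discrete set and a scale. The two divisors have $2(2g-2-|I|)$ free points. The condition \eqref{constraint} relates the sums of $\int\omega$ and $\int\bar\omega$ over them, so it removes one parameter. The relative scale adds one, and the free $\beta_p$, $p\in I$, add $|I|$. The total is $4g-4-|I|$.

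As $\cT$ has pure dimension $4g-4$, the points with $I=\emptyset$ are dense in it. Modulo $2\pi i\Z^Z$ they are the image of the connected open set $\{F^\pm(p)\ne0\text{ for all }p\}\subset\mathcal V$, under $\beta_p=\log(F^+(p)/F^-(p))$. So the translations by $2\pi i\Z^Z$ permute the components of $\cT$ transitively.

Only one component passes through the simple point $\tau_0\ee$. The solution there vanishes on $Z$, so it is a solution for every $\beta$. Hence this component contains $\tau_0\ee+\C^Z$. All its translates then pass through $\tau_0\ee$, and so they coincide with it.
\end{proof}

\subsection{Plane sections}

Let $X=\{(\tau,\vv)\in\C\times\cP:\tau\ee+\vv\in\cT\}$, which is irreducible by Lemma \ref{Tirr}. Let $\cD\subset\cP$ be the set of $\vv$ over which $X$ has a non-simple point. The non-simple points form a proper analytic subset of $X$, and $\C/\Lambda$ is compact. By Remmert's theorem, $\cD$ is a proper analytic subset of $\cP$. Over $\cP\setminus\cD$, the set $X$ is a connected covering, with finitely many sheets modulo $\Lambda$.

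The next lemma is a transcendental version of Zariski's theorem on generic lines. We use the Hartogs lemma in the following form, see \cite{JP}. Let $B\subset\C^N$ be a ball. If a function is holomorphic on $\{|\mu|<\epsilon\}\times B$, and entire in $\mu$ for all points of a non-pluripolar subset of $B$, then it extends holomorphically to $\C\times B$. Pluripolar sets meet $\R^N$ in null sets.

\begin{lemma}\label{slice}
For $\vv$ in an open dense subset of $\cP_\R$, the line $\C\vv$ is not contained in $\cD$, and the covering $X$ is connected over $\C\vv\setminus\cD$.
\end{lemma}

\begin{proof}
The monodromy commutes with $\Lambda$, which has finitely many orbits on a fibre. So connectedness is witnessed by finitely many loops, and it is an open condition. Every proper subgroup of $\Lambda$ lies in a proper subgroup of finite index. Hence a disconnected covering remains disconnected modulo some $\Lambda'\subset\Lambda$ of finite index. It is therefore enough to fix $\Lambda'$ and to show that $X/\Lambda'$ is connected over almost every real line.

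Take a non-zero holomorphic germ at $0$ which vanishes on $\cD$. Let $\Omega\subset\cP$ be the connected open set where its lowest homogeneous part is non-zero. For a small ball $B\subset\Omega$ there is $\epsilon>0$ such that $\mu\vv\notin\cD$ whenever $0<|\mu|<\epsilon$ and $\vv\in B$. Label the finitely many sheets $\tau_j(\mu,\vv)$ of $X/\Lambda'$ over this set. One of them passes through $\tau_0$ at $\mu=0$. Let $J_\vv$ be its orbit under the monodromy along $\C\vv$, and let $J_B\supset J_\vv$ be its orbit under the monodromy along $\C\times B$.

We claim that $J_\vv=J_B$ outside a pluripolar set. Suppose that $J_\vv=J$ on a non-pluripolar set. Let $\wp$ be the Weierstrass function of $\Lambda'$, and for $\tau_*\ee\notin\cT$ put
$$
T(\mu,\vv)=\Theta(\tau_*\ee+\mu\vv)^2\sum_{j\in J}\wp\big(\tau_j(\mu,\vv)-\tau_*\big).
$$
This function is holomorphic for small $\mu$. When $J_\vv=J$ it is entire in $\mu$, because the sum is meromorphic and the first factor cancels its poles. By the Hartogs lemma, $T$ extends to $\C\times B$. So the sum has no monodromy there. Its poles in $\tau_*$ determine $J$, hence $J$ is invariant and $J=J_B$. This proves the claim.

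By the claim, the sets $J_B$ agree on overlapping balls. They define a non-empty open and closed subset of the covering over $\{(\mu,\vv)\in\C^*\times\Omega:\mu\vv\notin\cD\}$. That covering is $\C^*\times(X/\Lambda')$ with a proper analytic subset removed, so it is connected. Hence $J_B$ contains all the sheets.
\end{proof}

\subsection{Conclusion of the proof}

\begin{prop}\label{irr}
For generic $h$ in a good conformal class, $\cS(h)$ is nonsingular and irreducible.
\end{prop}

\begin{proof}
By Lemmas \ref{smooth} and \ref{onto}, we may assume that $\cS(h)$ is nonsingular and that $\vv=\vv(h)$ satisfies Lemma \ref{slice}. Let $Y=\{(\tau,\mu):\tau\ee+\mu\vv\in\cT\}$, and let $\cS_k$ be the spectral curve in the coordinates \eqref{scale}. By Proposition \ref{limit}, a compact set disjoint from $Y$ is disjoint from $\cS_k$ for large $k$.

Any simple point of $Y$ can be joined to $(\tau_0,0)$ by a path of simple points. Surround each point of the path by a small circle in the $\tau$-plane. For large $k$ these circles miss $\cS_k$, so the number of zeros of $D$ inside them is constant along the path. By Lemma \ref{explicit} ii), it equals one. Thus near each simple point of $Y$, the curve $\cS_k$ has exactly one sheet for large $k$, and this sheet is joined to $(s,\lambda)=(k+\tau_0,0)$ through smooth points. Applying this to the simple point $(\tau_0+1,0)$, we see that all the points $(k+\tau_0,0)$ with $k$ large lie on a single component $\cS_+$.

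Suppose that a component contains points with $\lambda$ bounded and $\re s\to+\infty$. In the coordinates \eqref{scale}, a subsequence tends to some $(\tau_1,0)\in Y$. Choose $\delta$ and $\epsilon$ so that $\{|\tau-\tau_1|=\delta,\ |\mu|\le\epsilon\}$ misses $Y$. For large $k$, the part of our component inside this bidisc is proper over the disc $|\mu|<\epsilon$, so it maps onto that disc. Fix $\mu_0$ in the disc with $\mu_0\vv\notin\cD$. The component has a point over $\mu_0$, which for large $k$ is close to a simple point of $Y$. So the component is $\cS_+$.

Let $\cS_-$ be the image of $\cS_+$ under $s\mapsto-s$. Any other component would be proper over the $\lambda$-plane, which Lemma \ref{nofinite} excludes. Finally, the point $(0,0)$ is smooth and fixed by $s\mapsto-s$, so $\cS_+=\cS_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}]
Let $\mathcal O_j\subset\cM$ be the set of metrics for which there is a path $(s,\lambda)$ of algebraically simple eigenvalues from $(0,0)$ to a point of $i\Z\times\{\lambda_j(h,0)\}$. It is open, by perturbation theory along the path. It contains the metrics of Proposition \ref{irr}. Indeed, for them nonsingularity makes all Laplace eigenvalues simple, and $\{\partial_\lambda D\ne0\}$ is connected in $\cS(h)$. By Lemma \ref{good}, $\mathcal O_j$ is dense.

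Let $h\in\bigcap_j\mathcal O_j$, and let $h'$ be as in the statement. The two ground state energies are analytic near $t=0$, so they agree there. Continuing along the paths, we find that $\lambda_j(h,t\alpha)$ is an eigenvalue for $h'$ when $t$ is small.

By Rellich's theorem \cite{Ka}, the eigenvalues for $h$ are given by real analytic functions of $t\in\R$. Each of them is an eigenvalue for $h'$ for all $t$, by analyticity. These functions are pairwise distinct at $t=0$, hence for all but countably many $t$. For such $t$, the spectrum for $h$ is contained, with multiplicity, in the spectrum for $h'$. Both heat traces equal $|h|/(4\pi T)+\chi(\Sigma)/6+O(T)$, so their difference tends to zero with $T$. Hence there is no additional eigenvalue. By continuity, \eqref{iso} holds for all $t$.
\end{proof}

\section{Proof of Theorem \ref{factor}: the conformal factor}\label{sec:factor}

Fix a background metric $h_*$ and identify $w\in C^\infty(\Sigma,\R)$ with $e^{2w}h_*$. Write $w'\sim w$ when the two metrics satisfy \eqref{iso}. Primed quantities refer to $w'$.

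The idea is to add to $w$ a small, rapidly oscillating term. The heat invariants bound the energy of the corresponding oscillation of $w'$, while other invariants force its correlation with a given wave. The Cauchy--Schwarz inequality then compares the two metrics.

\subsection{A priori estimates}

Let $w$ range over a bounded subset of $H^2$. Let $n\ge3$ and $N=1+\|w\|_{H^n}$. The Sobolev embedding $H^{j+1-j/n}\subset W^{j,2n/j}$ and interpolation between $H^2$ and $H^n$ give
$$
\|\partial^jw\|_{L^{2n/j}}\le CN^{j/n-\delta}\qquad(0<j<n)
$$
for some $\delta>0$. H\"older's inequality yields two estimates for products of derivatives of $w$.
\begin{itemize}
\item[(P1)] A product of total order at most $n$, other than a single derivative of order $n$, is $O(N^{1-\delta})$ in $L^2$.
\item[(P2)] A product of total order at most $2n$, whose factors have order at most $n$ with at most one equality, is $O(N^{2-\delta})$ in $L^1$.
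\end{itemize}

We use the following facts from \cite{Gi,OPS}. The spectrum determines the area, $\det\Delta$, $\int K^2dv$ and, for $n\ge3$, a quantity
$$
I_n=\int_\Sigma\big(|\nabla^{n-2}K|^2+P_n\big)\,dv .
$$
Here $K$ is the curvature, and $P_n$ is a universal polynomial in $K,\dots,\nabla^{n-3}K$ of weight $2n$, where $\nabla^jK$ has weight $j+2$. Since $K=\Delta w+e^{-2w}K_*$, integration by parts and (P2) give
\begin{equation}\label{heat}
I_n=E_n(w)+O(N^{2-\delta}),\qquad E_n(w)=\int_\Sigma w\,\Delta^nw\,dv ,
\end{equation}
where $\Delta$ and $dv$ belong to $e^{2w}h_*$. By (P1) and elliptic estimates, $E_n(w)\asymp N^2$ for large $N$.

\begin{lemma}\label{compact}
If $w$ ranges over a bounded subset of $C^2$ and $w'\sim w$, then $\|w'\|_{H^n}\le C_n(1+\|w\|_{H^n})$ for all $n$. The constants are uniform for $h_*$ in a compact subset of $\cM$.
\end{lemma}

\begin{proof}
We follow \cite{OPS}. Put $u=w'-w$. Equality of the areas and of the determinants gives $\int(|du|^2+2Ku)\,dv=0$, by Polyakov's formula. The mean $\bar u$ is non-positive by Jensen's inequality, and $\int K\,dv<0$. So $\|du\|_{L^2}^2+|\bar u|\le C\|du\|_{L^2}$, and $w'$ is bounded in $H^1$.

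By Trudinger's inequality, $e^{w'}$ is bounded in every $L^p$ with $p<\infty$. As $\int K'^2dv'$ is bounded, $\Delta_*w'=e^{2w'}K'-K_*$ is bounded in $L^{3/2}$. So $w'$ is bounded in $L^\infty$, and then in $H^2$. Now apply \eqref{heat} to $w$ and $w'$.
\end{proof}

\subsection{Oscillating perturbations}

Fix an integer $L\ge8$, smooth real functions $w$ and $a$, and a smooth phase $\vartheta$ with values in $\R$ or $\R/2\pi\Z$. A \emph{probe} is a sequence
$$
w_k=w+k^{-L}a\cos k\vartheta+\varepsilon_k,\qquad\|\varepsilon_k\|_{C^k}\le e^{-k}.
$$
Let $w_k'\sim w_k$. By Lemma \ref{compact}, both sequences are $O(1+k^{n-L})$ in $H^n$ for every $n$. Passing to a subsequence, $w_k'\to w'$ in $C^{L-2}$. We call $w'$ a \emph{limit competitor}. The next lemma is a simple instance of the method of microlocal defect measures \cite{Ge}.

\begin{lemma}\label{probe}
Let $\vartheta'_k\to\vartheta'$ in $C^2$. After passing to a subsequence, there is a complex function $a'$ on $\{d\vartheta'\ne0\}$ such that, for every multi-index $\gamma$ with $|\gamma|>L$,
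\begin{equation}\label{weak}
k^{L-|\gamma|}e^{ik\vartheta'_k}\,\partial^\gamma w'_k\rightharpoonup\tfrac12(-i\,d\vartheta')^\gamma a'\qquad\text{weakly in }L^2_{\rm loc}.
\end{equation}
For every continuous $f\ge0$ on $[0,\infty)$,
\begin{equation}\label{energy}
\int_{d\vartheta'\ne0}|a'|^2f(|d\vartheta'|^2)\,dv'\le\int_\Sigma a^2f(|d\vartheta|^2)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
The left sides of \eqref{weak} are bounded in $L^2$. Let $c_\gamma$ be their weak limits. One integration by parts shows that adding a derivative $\partial_j$ multiplies $c_\gamma$ by $-i\partial_j\vartheta'$. Since derivatives commute, \eqref{weak} follows. Derivatives of lower order do not contribute, so $a'$ is independent of the chart.

Let $Q(t)$ be a real polynomial divisible by $t^L$. Put $W_k=k^LQ(k^{-2}\Delta'_k)w_k'$, where $\Delta'_k$ is the Laplacian of $w'_k$. Its squared $L^2$ norm is a linear combination of the numbers $k^{2L-2n}E_n(w_k')$ with $n\geq 2L$. By \eqref{heat} these have the same limits as $k^{2L-2n}E_n(w_k)$, namely $\frac12\int a^2|d\vartheta|^{2n}dv$. So
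$$
\|W_k\|^2\to\frac12\int_\Sigma a^2Q(|d\vartheta|^2)^2\,dv .
$$
By (P1) and \eqref{weak}, $e^{ik\vartheta_k'}W_k\rightharpoonup\frac12Q(|d\vartheta'|^2)a'$. Now $W_k$ is real, and the waves $e^{\pm ik\vartheta'_k}$ are asymptotically orthogonal where $d\vartheta'\ne0$. Bessel's inequality gives \eqref{energy} for $f=Q^2$. Uniform approximation extends it to $f=t^{2L}\varphi(t)^2$ with $\varphi$ continuous, and monotone convergence gives the general case.
\end{proof}

For the probe itself, \eqref{weak} holds with the amplitude $a$, for any phases $\vartheta_k\to\vartheta$ in $C^2$ with $k(\vartheta_k-\vartheta)\to0$ uniformly.

\begin{lemma}\label{baire}
Let $\Psi(w,w')$ be continuous for the $C^2$ topology. Suppose that for each $w$ in a dense set and each $L\ge8$ there is a probe all of whose limit competitors satisfy $\Psi(w,w')\le0$. Then for generic $w$, every $w'\sim w$ satisfies $\Psi(w,w')\le0$.
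\end{lemma}

\begin{proof}
Let $\delta>0$. By Lemma \ref{compact}, the set of $w$ such that $\Psi(w,w')<\delta$ for all $w'\sim w$ is open. By hypothesis it contains $w_k$ for large $k$. Since $w_k\to w$ in $C^{L-1}$ and $L$ is arbitrary, this set is dense.
\end{proof}

\subsection{Distributions determined by the spectra}

Now let the conformal class be rational, and let $h_*$ be its hyperbolic metric. Put
$$
q_1=|\alpha|^2,\qquad q_2=|dq_1|^2,\qquad\qq=(q_1,q_2),
$$
with norms taken for $e^{2w}h_*$. The \emph{distribution} of a map is the image of the area measure under it.

For generic $w$ we have $dq_1\wedge dq_2\ne0$ almost everywhere. Indeed, the condition that its zero set have area less than $\delta$ is open. It holds for all real analytic $w$ with $dq_1\wedge dq_2\not\equiv0$, and these are dense.

\begin{lemma}\label{first}
For generic $w$ and every $w'\sim w$, the functions $q_1$ and $q_1'$ have the same distribution.
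\end{lemma}

\begin{proof}
{\bf Step 1: an invariant.} Let $\vartheta=2y$ and $M_j(w)=\int e^{ij\vartheta}dv$. We apply \eqref{LS} at $(s,\lambda)=(j,0)$, with the kernel given by Lemma \ref{explicit} i). We have
$$
\partial_sH_s\,e^{\pm ijy}=-2j|\alpha|^2e^{\pm ijy},\qquad\int_\Sigma e^{2ijy}\,dx\wedge dy=0 .
$$
So the quadratic part of $D$ at this point is proportional to
$$
\big(2j\|\alpha\|^2(s-j)+|h|\lambda\big)^2-|M_j|^2\lambda^2 .
$$
The norm $\|\alpha\|$ is conformally invariant. Hence $w'\sim w$ implies $|M_j(w')|=|M_j(w)|$ for all $j\ge j_0$, where $j_0$ depends only on the conformal class.

\medskip
{\bf Step 2: finite differences.} Take a probe with phase $\vartheta$, and put $\vartheta_k'=\vartheta$. The following estimates hold uniformly for $w_k$ and $w'_k$. The critical points of $\vartheta$ are nondegenerate saddles with critical value $0$, so stationary phase gives
$$
M_j=m/j+O(j^{-2}),\qquad m=\pi\sum_{p\in Z}\rho(p)>0 .
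$$
By Step 1, $m(w'_k)=m(w_k)$. If $\delta$ denotes the forward difference in $j$, then
$$
\delta^lM_j=\int_\Sigma(e^{i\vartheta}-1)^le^{ij\vartheta}\,dv .
$$
We integrate by parts along $\nabla_*\vartheta/|d\vartheta|_*^2$. Each integration lowers the order of vanishing on $Z$ by at most two, and the amplitude vanishes there to order $2l$. The bound in $H^L$ thus gives $\delta^lM_j=O(j^{-\min(l,L)})$. Also $\delta M_j=O(j^{-2})$, by the expansion above.

Let $l\ge L+2$. After $L+1$ integrations by parts, (P1) and \eqref{weak} give, at $j=k$,
$$
k^L\,\delta^lM_k(w'_k)\to\int_\Sigma(e^{i\vartheta}-1)^la'\,dv',
$$
and likewise for $w_k$. In the Leibniz expansion of $\delta^l(M\overline M)$, all terms except the two extreme ones are $O(k^{-L-2})$. The two extreme terms add up to $2mk^{-1}\re\delta^lM_k+O(k^{-L-2})$. So Step 1 yields
$$
\re\int_\Sigma B(e^{i\vartheta})\,a'\,dv'=\re\int_\Sigma B(e^{i\vartheta})\,a\,dv
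$$
for every real polynomial $B(t)$ divisible by $(t-1)^{L+2}$. Take $B(t)=\big(1-(\frac{1+t}2)^n\big)^{L+2}$ and let $n\to\infty$. Since $a'\in L^2$ by \eqref{energy}, dominated convergence gives $\re\int a'dv'=\int a\,dv$.

\medskip
{\bf Step 3: comparison.} Choose $a=f(|d\vartheta|^2)=f(4q_1)$, with $f$ smooth and positive. The Cauchy--Schwarz inequality and \eqref{energy} for $1/f$ give
$$
\int f(4q_1)\,dv\le\Big(\int f(4q_1')\,dv'\Big)^{1/2}\Big(\int f(4q_1)\,dv\Big)^{1/2}.
$$
Apply Lemma \ref{baire} to a countable dense family of functions $f$. For generic $w$ and every $w'\sim w$, the distribution of $q_1$ is then at most that of $q'_1$. The total masses agree, so the two measures are equal.
\end{proof}

The next lemma uses a known distribution to reach one more derivative of the metric. It has two cases:
\begin{itemize}
\item[(a)] $F=q_1$, $\quad\vartheta=q_1$, $\quad\ell=q_1$;
\item[(b)] $F=\qq$, $\quad\vartheta=q_2+tq_1$ with $t\in\mathbb Q$, $\quad\ell=q_1\langle dq_1,d\vartheta\rangle$.
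\end{itemize}

\begin{lemma}\label{boot}
Suppose that, for generic $w$ and every $w'\sim w$, the maps $F$ and $F'$ have the same distribution. Then, for generic $w$ and every $w'\sim w$,
\begin{equation}\label{measures}
(F,|d\vartheta|^2)_*(\ell^2dv)\le(F',|d\vartheta'|^2)_*(\ell'^2dv').
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ satisfy $dq_1\wedge dq_2\ne0$ almost everywhere. Let $b\ge0$ and $f>0$ be smooth. Take a probe with the phase $\vartheta$ of $w$ and with amplitude
$$
a=\ell\,b(F)\,f(|d\vartheta|^2).
$$
Choose $\varepsilon_k$ so that $w_k$ lies in the generic set of the hypothesis. Let $\vartheta_k$ and $\vartheta_k'$ be the phases of $w_k$ and $w'_k$, and let $w'$ be a limit competitor. Let $\chi$ be smooth, with values in $[0,1]$, and zero near the critical values of $F$ and $F'$. Since the phase is a function of $F$, the hypothesis gives
\begin{equation}\label{channel}
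\int_\Sigma(\chi b)(F'_k)\,e^{ik\vartheta'_k}\,dv'_k=\int_\Sigma(\chi b)(F_k)\,e^{ik\vartheta_k}\,dv_k .
\end{equation}

We compute the asymptotics of both sides. The phase involves $m$ derivatives of $w$, with $m=0$ in case (a) and $m=1$ in case (b). It has no critical point on the support of the integrand. Using a partition of unity, integrate by parts $n=L+1$ times along a coordinate field $\partial$ with $\partial\vartheta\ne0$. Omitting indices and primes, the term with the highest derivative is
$$
-\Big(\frac ik\Big)^n\int(\chi b)(F)\,e^{ik\vartheta}\,\frac{\partial^{n+1}\vartheta}{(\partial\vartheta)^{n+1}}\,dv .
$$
The leading part of $\partial^{n+1}\vartheta$ is $-2q_1\partial^{n+1}w$ in case (a), and $-4q_1\langle dq_1,d\partial^{n+1}w\rangle$ in case (b). All other terms contribute $o(k^{m+1-L})$, by (P1) applied to the derivatives of $w$ of order $m+1$. Multiply \eqref{channel} by $k^{L-m-1}$ and use \eqref{weak}. After cancelling a non-zero constant, we get
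$$
\int(\chi b)(F')\,\ell'a'\,dv'=\int(\chi b)(F)\,\ell a\,dv .
$$

By Sard's theorem the critical values of $F$ and $F'$ form a compact null set. Its preimage under $F$ is null, by the choice of $w$. Let $\chi$ increase to $1$ outside this set. The Cauchy--Schwarz inequality and \eqref{energy} for $1/f$ give
$$
\int b(F)^2f(|d\vartheta|^2)\,\ell^2\,dv\le\int b(F')^2f(|d\vartheta'|^2)\,\ell'^2\,dv' .
$$
Lemma \ref{baire}, applied to a countable dense family of pairs $(b,f)$, gives \eqref{measures}.
\end{proof}

By Lemma \ref{first}, case (a) applies. Dividing \eqref{measures} by $q_1^2$, which vanishes only on $Z$, shows that the distribution of $\qq$ is at most that of $\qq'$. The total masses agree, so these distributions are equal. Hence case (b) applies as well.

\subsection{Conclusion of the proof}

{\bf Step 1: a rational class.} For generic $w$, the map
$$
\cK=(K,\Delta K,\dots,\Delta^4K):\Sigma\to\R^5
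$$
is an embedding. Indeed $\Delta^jK=\Delta^{j+1}w+\dots$, so the $1$-jet of $\cK$ at a point depends submersively on the $11$-jet of $w$. The multijet transversality theorem \cite{GG} then excludes singular points and double points.

Let $w$ have all the generic properties obtained so far, and let $w'\sim w$. Write $h$ and $h'$ for the two metrics. For almost every point $P\in\Sigma$, the differential $d\qq$ is invertible at $P$, and $\qq(P)$ is a regular value of $\qq'$. At such a point, $\ell(P)\ne0$ for all but at most one $t$. For those $t$, the point $(\qq,|d\vartheta|^2)(P)$ lies in the support of the left side of \eqref{measures}. So there is $P'$ with
$$
\qq'(P')=\qq(P),\qquad|dq_2'+t\,dq_1'|^2(P')=|dq_2+t\,dq_1|^2(P).
$$
The fibre of $\qq'$ is finite, so one $P'$ serves for infinitely many $t$. Hence the products $\langle dq_i,dq_j\rangle$ at $P$ and $\langle dq'_i,dq'_j\rangle$ at $P'$ agree. This means that a local branch $\varphi$ of $\qq'^{-1}\circ\qq$ satisfies $\varphi^*h'=h$ at $P$.

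We obtain countably many local diffeomorphisms $\varphi_i$, and disjoint measurable sets $A_i$ covering almost all of $\Sigma$, with $\varphi_i^*h'=h$ on $A_i$. A smooth function vanishing on $A_i$ vanishes to infinite order at almost every point of $A_i$. After discarding null sets, we thus have $\cK'\circ\varphi_i=\cK$ on $A_i$.

As $\cK$ is injective, the sets $\varphi_i(A_i)$ are disjoint. Their total area is $|h|=|h'|$, so their union has full measure. Therefore $\cK'(\Sigma)\subset\cK(\Sigma)$, and $\psi=\cK^{-1}\circ\cK'$ is a smooth map. Since $\psi\circ\varphi_i$ is the identity on $A_i$, we have $\psi^*h=h'$ almost everywhere, hence everywhere. So $\psi$ is a Riemannian covering between surfaces of equal area, that is, an isometry.

\medskip
{\bf Step 2: all classes.} For $\delta>0$, consider the set of $h\in\cM$ such that every $h'=e^{2w}h$ satisfying \eqref{iso} is at Gromov--Hausdorff distance less than $\delta$ from $h$. This set is open by Lemma \ref{compact}. It is dense by Step 1 and Lemma \ref{rational}. Intersecting over $\delta=1/n$ proves Theorem \ref{factor}.\qed

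\section{Proof of Theorem \ref{main}}\label{sec:main}

Take $\alpha=2\pi\alpha_1$, and let $h$ be generic in the sense of Theorems \ref{bands} and \ref{factor}. Let $h'$ satisfy i) and ii). By Theorem \ref{cps}, the two metrics have the same area and the same Gram matrix. So the identity of $H^1(\Sigma,\Z)$ induces an isomorphism of their principally polarized Jacobians.

The precise form of Torelli's theorem \cite[Theorem 12.1]{Mi} states that such an isomorphism is induced, up to sign, by an isomorphism of the Riemann surfaces. Hence there is a diffeomorphism $\psi$, acting as $\pm1$ on $H^1(\Sigma,\Z)$, with $\psi^*h'=e^{2w}h$. The eigenvalues are even in the potential, so we may replace $h'$ by $\psi^*h'$.

By ii), $\lambda_1(h',t\alpha)=\lambda_1(h,t\alpha)$ for $t=1/(\pi n)$ and infinitely many $n$. Theorem \ref{bands} gives \eqref{iso}, and Theorem \ref{factor} shows that $h'$ is isometric to $h$.\qed

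\end{document}
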